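\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Res}{Res}

\title[Hyperbolicity via resultants]{Hyperbolicity of generic hypersurfaces of polynomial degree via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a generic hypersurface of degree \(d\) in \(\PP^{n+1}\) satisfies the Green-Griffiths-Lang conjecture if \(d\geq 3n^{5}\), and is hyperbolic if \(d\geq 3(2n-1)^{5}\). This recovers a theorem of Cadorel, with a smaller constant. The required jet differential comes from one resultant and one count of monomials, with no Morse inequalities and no characteristic classes. The only result on entire curves that we quote is the fundamental vanishing theorem.
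\end{abstract}

\maketitle

\section{Introduction}

An \emph{entire curve} in a complex projective variety \(X\) is a non-constant holomorphic map \(\CC\to X\). One calls \(X\) \emph{Brody hyperbolic} if it has no entire curve, and \emph{quasi-Brody hyperbolic} if all its entire curves lie in one proper algebraic subset. For hypersurfaces, the expected picture is the following, where \emph{generic} refers to a non-empty Zariski open set of equations.

\begin{conjecture} Let \(X\subset\PP^{n+1}\) be a smooth hypersurface of degree \(d\), with \(n\geq 2\).
\begin{enumerate}
\item \emph{(Green-Griffiths \cite{GG80}, Lang \cite{Lan86})} If \(d\geq n+3\), then \(X\) is quasi-Brody hyperbolic.
\item \emph{(Kobayashi \cite{Kob70}, in its usual quantitative form)} If \(X\) is generic and \(d\geq 2n+1\), then \(X\) is Brody hyperbolic.
\end{enumerate}
\end{conjecture}

For generic \(X\) of very large degree, the first item is due to Diverio-Merker-Rousseau \cite{DMR10}, and the second to Siu \cite{Siu15} and Brotbek \cite{Bro17}. B\'erczi and Kirwan \cite{BK24} obtained the first polynomial bounds, \(16n^{3}(5n+4)\) and \(16(2n-1)^{3}(10n-1)\), from intersection theory on non-reductive quotients. Cadorel \cite{Cad24} then found a simpler proof on the Green-Griffiths jet spaces, valid for \(d>\frac{153}{4}n^{5}\) and \(d>\frac{153}{4}(2n-1)^{5}\) respectively. A recent preprint of Guo-Hou-Xie \cite{GHX26} reaches hyperbolicity for \(d\geq 2n\) in large dimension, but on a set of equations of full measure rather than on a Zariski open set.
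\medskip

The proofs in \cite{BK24} and \cite{Cad24} have three stages. The Morse inequalities provide a jet differential with a very negative twist. Siu's slanted vector fields \cite{Siu04, Mer09, Dar16} then give quasi-hyperbolicity. Finally, a theorem of Riedl-Yang \cite{RY22} gives hyperbolicity. Both papers quote the last two stages, and their work goes into the first. In \cite{Cad24}, it consists in expanding an intersection number by a Whitney formula for weighted Segre classes, and estimating each coefficient of the resulting polynomial in \(d\).

Our purpose is to replace the first stage by an elementary construction. It produces an identity between polynomials in affine coordinates, and in this form the other two stages also have short proofs, which we include. The result is as follows.

\begin{theorem}\label{thm:main}
For \(n\geq 2\), let \(d_{n}:=\frac12 n^{2}(n+1)^{2}(2n+1)\). A generic hypersurface of degree \(d\) in \(\PP^{n+1}\) is
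\begin{enumerate}
\item quasi-Brody hyperbolic if \(d>d_{n}\);
\item Brody hyperbolic if \(d>d_{2n-1}\).
\end{enumerate}
\end{theorem}

Since \(d_{n}\leq\frac{45}{16}n^{5}<3n^{5}\) for all \(n\geq2\), this contains both items of \cite[Theorem~2]{Cad24}. The bounds of \cite{BK24} remain better for large \(n\).
\medskip

Here is the idea. The \(n\)-jets \((x,x',\dotsc,x^{(n)})\) of curves in an affine hypersurface of \(\CC^{n+1}\) depend on \(n(n+1)\) parameters. This is also the number of coordinates of \((x',\dotsc,x^{(n)})\). The first coordinate \(x_{1}\) of the base point should therefore satisfy an algebraic equation whose coefficients involve only the derivatives, and a resultant provides this equation. When \(d\) is large, its degree in \(x_{1}\) is much larger than its weight in the derivatives. Linear algebra then gives a multiple of the equation with a long gap between its low and high powers of \(x_{1}\). This is an identity \(x_{1}^{\ell}P=Q\) with \(\ell\) large, and it forces \(P\) to vanish to high order at infinity.

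The use of an algebraic equation for a function in terms of derivatives goes back to Bloch's work on subvarieties of abelian varieties \cite{Blo26}; see Siu's account \cite{Siu02}. Siu \cite{Siu02, Siu15} also constructed jet differentials on hypersurfaces by a count of coefficients, different from the one below. The new point here is to combine the resultant with a lacunary multiple, which is what makes the bound polynomial. The ideas of the last two stages belong to the authors cited above.

\subsection{Organization of the article}
\begin{enumerate}
\item Section~\ref{sec:prelim} fixes the notation and recalls the two classical tools that we quote.
\item Section~\ref{sec:statements} states the main identity (Proposition~\ref{prop:identity}) and derives Theorem~\ref{thm:main}.
\item Section~\ref{sec:computations} proves the main identity.
\item Section~\ref{sec:annex} is an annex, with proofs of the statements we need on slanted vector fields and of the Riedl-Yang inequality.
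\end{enumerate}

\section{Green-Griffiths jet differentials and resultants}\label{sec:prelim}

Throughout, \(n\geq 2\) and \(d\geq n+1\) are integers, and \(N:=n(n+1)\).

\subsection{Jets on the universal hypersurface}\label{sec:jets}
We embed \(\CC^{n+1}\) in \(\PP^{n+1}\) by means of the coordinates \(y_{i}=Y_{i}/Y_{0}\), and write \(e_{1},\dotsc,e_{n+1}\) for its standard basis. Let \(V\) be the space of polynomials of degree at most \(d\) in \(y=(y_{1},\dotsc,y_{n+1})\). For any \(F\in V\), let \(X_{F}\subset\PP^{n+1}\) be defined by the homogenization of \(F\) in degree \(d\). Let \(V^{\circ}\subset V\) be the dense Zariski open set where \(X_{F}\) is a smooth hypersurface of degree \(d\) not containing \(\{Y_{0}=Y_{1}=0\}\). The universal affine hypersurface
\[
\cX:=\{(F,x)\in V\times\CC^{n+1}\mid F(x)=0\}
\]
is an affine space of dimension \(\dim V+n\), since one can solve for the constant term of \(F\).

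We write an \(n\)-jet of a curve in \(\CC^{n+1}\) as \(\gamma(t)=x+\xi_{1}t+\dotsb+\xi_{n}t^{n}\), with \(\xi=(\xi_{j,i})\in\CC^{N}\). Let \(A:=\CC[V][x,\xi]\) be the ring of polynomials in \(x\), \(\xi\) and the coefficients of \(F\). We give \(\xi_{j,i}\) the weight \(j\), and all other variables the weight \(0\). A polynomial \emph{of weight \(m\)} is always homogeneous for this grading. Define \(F_{j}\in A\), of weight \(j\), by
\[
F(\gamma(t))\equiv F_{0}+F_{1}t+\dotsb+F_{n}t^{n}\pmod{t^{n+1}}.
\]
Then \(F_{0}=F(x)\), and Taylor's formula gives, for \(j\geq1\),
\begin{equation}\label{eq:Fj}
F_{j}=\sum_{i=1}^{n+1}\partial_{i}F(x)\,\xi_{j,i}+K_{j}(F,x,\xi_{1},\dotsc,\xi_{j-1}),
\qquad \deg_{x}K_{j}\leq d-2 .
\end{equation}
The jets of curves drawn on our hypersurfaces form the variety
\[
\cJ:=\{(F,x,\xi)\in V^{\circ}\times\CC^{n+1}\times\CC^{N}\mid F_{0}=\dotsb=F_{n}=0\}.
\]
We denote its fibers over \(x\) and over \((F,x)\) by \(\cJ_{x}\) and \(\cJ_{F,x}\). Where \(\partial_{i}F(x)\neq0\), the equations \(F_{j}=0\) successively express \(\xi_{1,i},\dotsc,\xi_{n,i}\) as polynomials of weights \(1,\dotsc,n\) in the other \(n^{2}\) coordinates of \(\xi\). This has two consequences:
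\begin{enumerate}
\item[(J1)] \(\cJ\) is a Zariski locally trivial \(\CC^{n^{2}}\)-bundle over a dense open subset of \(\cX\). In particular it is smooth and irreducible of dimension \(\dim V+N\), and each \(\cJ_{x}\) is smooth.
\item[(J2)] An element of \(A\) of weight \(m\) restricts to a polynomial of degree at most \(m\) on each \(\cJ_{F,x}\cong\CC^{n^{2}}\).
\end{enumerate}

\subsection{Green-Griffiths jet differentials}
On a complex manifold \(X\), let \(E_{k,m}^{GG}\Omega_{X}\) be the vector bundle of jet differentials of order \(k\) and weight \(m\). Its sections act on germs of curves \(f\). In local coordinates, they are polynomials of weight \(m\) in \(f',\dotsc,f^{(k)}\) whose coefficients are holomorphic functions of \(f\).

\begin{theorem}[Fundamental vanishing theorem \cite{GG80, SY97, Dem97}, see also \cite{Dem12}]\label{thm:vanishing}
Let \(X\) be a projective manifold, \(H\) an ample divisor, and \(\omega\) a global section of \(E_{k,m}^{GG}\Omega_{X}\otimes\cO_{X}(-H)\). Then \(\omega(f;f',\dotsc,f^{(k)})\equiv0\) for every entire curve \(f\) in \(X\).
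\end{theorem}

We will apply it in the following affine form.

\begin{lemma}\label{lem:vanishing}
Let \(P,Q\in A\) have weight \(m\). Assume that \(x_{1}^{\ell}P=Q\) on \(\cJ\) for some integer \(\ell>\deg_{x}Q+2m\). If \((F,x,\xi)\in\cJ\) is the \(n\)-jet of an entire curve in \(X_{F}\), then \(P(F,x,\xi)=0\).
\end{lemma}

\begin{proof}
Fix \(F\). By the substitution \(x=f\), \(\xi_{j}=f^{(j)}/j!\), the polynomials \(P\) and \(Q\) define holomorphic jet differentials on \(X_{F}\cap\{Y_{0}\neq0\}\). On \(X_{F}\cap\{Y_{1}\neq0\}\), the hyperplane section \(H=\{Y_{0}=0\}\) has the equation \(u=1/x_{1}\), and the functions \(ux_{i}\) are holomorphic. Differentiating \(j\) times shows that \(u^{j+1}\xi_{j,i}\) is holomorphic there. Since \(j+1\leq2j\), so is \(u^{\ell-1}Q\), which equals \(P/u\).

Hence \(P\) is a section of \(E_{n,m}^{GG}\Omega_{X_{F}}\otimes\cO(-H)\) outside \(X_{F}\cap\{Y_{0}=Y_{1}=0\}\). This set has codimension \(2\) in \(X_{F}\), so the section extends by Hartogs' theorem, and Theorem~\ref{thm:vanishing} applies.
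\end{proof}

\subsection{Resultants}
Let \(G_{0},\dotsc,G_{n}\) be forms of degrees \(\delta_{0},\dotsc,\delta_{n}\geq1\) in \(n+1\) variables, and let \(\delta=\delta_{0}\dotsm\delta_{n}\). Their resultant \(\Res(G_{0},\dotsc,G_{n})\) is a polynomial in their coefficients with the following standard properties (see \cite[Chapter~13]{GKZ94} and \cite{Jou91}):
\begin{enumerate}
\item[(R1)] it vanishes if and only if the \(G_{j}\) have a common zero in \(\PP^{n}\);
\item[(R2)] it is homogeneous of degree \(\delta/\delta_{j}\) in the coefficients of \(G_{j}\);
\item[(R3)] it is multiplied by \(\lambda^{\delta}\) when one of the variables is multiplied by \(\lambda\) in all the \(G_{j}\).
\end{enumerate}

\section{Statement of the main results}\label{sec:statements}

The next proposition takes the place of the Morse inequalities and of the estimates that go with them. It is proved in Section~\ref{sec:computations}.

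\begin{proposition}[Main identity]\label{prop:identity}
Assume that \(d>d_{n}\). Then there are integers \(\ell,m\geq1\) and polynomials \(P,Q\in A\) of weight \(m\) such that \(P\) is not identically zero on \(\cJ\), and
\[
x_{1}^{\ell}P=Q\ \text{ on }\cJ,\qquad \ell>\deg_{x}Q+(2n+1)m .
\]
\end{proposition}

Compared with Lemma~\ref{lem:vanishing}, this leaves a margin of \((2n-1)m\). It allows us to differentiate \(m\) times along the following vector fields, constructed in Section~\ref{sec:fields}.

\begin{proposition}[Slanted vector fields]\label{prop:fields}
There is a set \(\mathcal{D}\) of derivations of \(A\) such that:
\begin{enumerate}
\item each \(v\in\mathcal{D}\) annihilates \(x_{1},\dotsc,x_{n+1}\) and \(F_{0},\dotsc,F_{n}\), and so is tangent to every \(\cJ_{x}\);
\item each \(v\in\mathcal{D}\) preserves the weight and raises \(\deg_{x}\) by at most \(2n-1\);
\item \(\mathcal{D}\) spans the tangent space of \(\cJ_{x}\) at every point where \(\xi_{1}\neq0\).
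\end{enumerate}
\end{proposition}

Let \(\cE\subset\cX\) be the set of all pairs \((F,x)\) such that \(x\) lies on an entire curve in \(X_{F}\). Here \(X_{F}\) may be singular, or equal to \(\PP^{n+1}\) if \(F=0\). Let \(c(n,d)\) be the codimension in \(\cX\) of the Zariski closure \(\overline{\cE}\).

\begin{theorem}\label{thm:degeneracy}
If \(d>d_{n}\), then \(c(n,d)\geq1\).
\end{theorem}

\begin{proof}
Take \(P,Q,\ell,m\) as in Proposition~\ref{prop:identity}. By (J1), the image \(U\subset\cX\) of \(\cJ\cap\{P\neq0\}\) is a non-empty Zariski open set. We show that it does not meet \(\cE\).

Suppose that \((F,x)\in U\) and that \(x\) lies on an entire curve \(f\) in \(X_{F}\). Moving \(x\) slightly along the curve, we may assume that \(f(0)=x\) and \(f'(0)\neq0\). Let \(p\in\cJ_{F,x}\) be the jet of \(f\) at \(0\). By (J2), the restriction of \(P\) to \(\cJ_{F,x}\) is a non-zero polynomial of degree at most \(m\), so it vanishes to order at most \(m\) at \(p\). The restriction of \(P\) to the larger manifold \(\cJ_{x}\) therefore has some order \(s\leq m\) at \(p\).

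If a function on \(\cJ_{x}\) has finite positive order at \(p\), then some \(v\in\mathcal{D}\) lowers this order by one, because \(\mathcal{D}\) spans the tangent space. So there are \(v_{1},\dotsc,v_{s}\in\mathcal{D}\) such that \(\widetilde P:=v_{1}\dotsm v_{s}P\) does not vanish at \(p\). Let \(\widetilde Q:=v_{1}\dotsm v_{s}Q\). By Proposition~\ref{prop:fields}, both polynomials have weight \(m\), the identity \(x_{1}^{\ell}\widetilde P=\widetilde Q\) holds on \(\cJ\), and
\[
\deg_{x}\widetilde Q+2m\leq\deg_{x}Q+(2n-1)m+2m<\ell .
\]
Lemma~\ref{lem:vanishing} gives \(\widetilde P(p)=0\), a contradiction.
\end{proof}

To pass to hyperbolicity we use one more inequality, proved in Section~\ref{sec:RY}.

\begin{proposition}[After Riedl-Yang \cite{RY22}]\label{prop:RY}
If \(c(n+1,d)\geq1\), then \(c(n,d)\geq c(n+1,d)+1\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(\dim\cX=\dim V+n\), the fiber \(Z_{F}\) of \(\overline{\cE}\) over a generic \(F\in V\) is empty or of dimension at most \(n-c(n,d)\). Every entire curve in \(X_{F}\) lies in the algebraic set \(Z_{F}\cup(X_{F}\cap\{Y_{0}=0\})\). If \(d>d_{n}\), this is a proper subset of \(X_{F}\) by Theorem~\ref{thm:degeneracy}, which proves (1).

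If \(d>d_{2n-1}\), then \(c(2n-1,d)\geq1\), and \(n-1\) applications of Proposition~\ref{prop:RY} give \(c(n,d)\geq n\). For generic \(F\), the set \(Z_{F}\) is then finite, so every entire curve in \(X_{F}\) lies in \(\{Y_{0}=0\}\). By symmetry, the same is true of each of the \(n+2\) coordinate hyperplanes. Their intersection is empty, which proves (2).
\end{proof}

\section{Main computations}\label{sec:computations}

We now assume that \(d>d_{n}\) and establish Proposition~\ref{prop:identity}. With \(a:=2n+1\), the assumption reads \(d-1\geq aN^{2}/2\).
\medskip

\noindent
\emph{Step 1. Elimination of \(x_{2},\dotsc,x_{n+1}\).}
By \eqref{eq:Fj}, the polynomials \(F_{0},F_{1},\dotsc,F_{n}\) have degrees \(d,d-1,\dotsc,d-1\) in \(x\). Let \(\widehat F_{j}(x_{0},\dotsc,x_{n+1})\) be their homogenizations in these degrees, and let \(\delta:=d(d-1)^{n}\). Consider the resultant, with respect to \(u,x_{2},\dotsc,x_{n+1}\), of the \(n+1\) forms
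\[
\widehat F_{j}(z_{0}u,z_{1}u,x_{2},\dotsc,x_{n+1}),\qquad 0\leq j\leq n .
\]
It is a polynomial \(\cR(z_{0},z_{1})\) with coefficients in \(\CC[V][\xi]\). By (R3), it is homogeneous of degree \(\delta\) in \((z_{0},z_{1})\). By (R2), it has weight
\begin{equation}\label{eq:weight}
(1+2+\dotsb+n)\frac{\delta}{d-1}=\frac{N\delta}{2(d-1)}\leq\frac{\delta}{aN}.
\end{equation}
The coefficient of \(z^{\delta}\) in \(\cR(1,z)\) is \(\Delta:=\cR(0,1)\). By (R1), it vanishes at \((F,\xi)\) exactly when the \(\widehat F_{j}\) have a common zero on the hyperplane \(\{x_{0}=0\}\subset\PP^{n+1}\). For \(F=y_{1}^{d}+\dotsb+y_{n+1}^{d}\) and \(\xi_{j}=e_{j}\), formula \eqref{eq:Fj} shows that the restrictions of the \(\widehat F_{j}\) to this hyperplane are
\[
x_{1}^{d}+\dotsb+x_{n+1}^{d},\quad d\,x_{1}^{d-1},\quad\dotsc,\quad d\,x_{n}^{d-1}.
\]
These have no common zero. Thus \(\Delta\neq0\), and \(\cR(1,z)\) has degree exactly \(\delta\) in \(z\).

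The irreducible factors of \(\cR(1,z)\) in \(\CC[V][\xi,z]\) are homogeneous for the weight, and both weights and degrees add up in a product. By \eqref{eq:weight}, there is therefore an irreducible factor \(R\) whose degree \(r\) in \(z\) and weight \(w\) satisfy
\begin{equation}\label{eq:ratio}
r\geq1\qquad\text{and}\qquad r\geq aNw .
\end{equation}

\begin{lemma}\label{lem:image}
The image of the map \(\pi:\cJ\to V\times\CC^{N}\times\CC\), \((F,x,\xi)\mapsto(F,\xi,x_{1})\), has Zariski closure \(\{R=0\}\).
\end{lemma}

\begin{proof}
Since \(r\geq1\), the conditions \(F\in V^{\circ}\) and \(\Delta(F,\xi)\neq0\) define a dense open subset of the irreducible hypersurface \(\{R=0\}\). Let \((F,\xi,z)\) be one of its points. By (R1), the \(\widehat F_{j}\) have a common zero \([u:zu:x_{2}:\dotsb:x_{n+1}]\), and \(u\neq0\) because \(\Delta(F,\xi)\neq0\). So \((F,\xi,z)\in\pi(\cJ)\). It follows that \(\overline{\pi(\cJ)}\) contains \(\{R=0\}\), which has dimension \(\dim V+N\). By (J1), \(\overline{\pi(\cJ)}\) is irreducible of at most this dimension, so the two are equal.
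\end{proof}

In particular \(w\geq1\). Otherwise \(R\) would not involve \(\xi\), and \(x_{1}\) would take only finitely many values on a generic \(X_{F}\).
\medskip

\noindent
\emph{Step 2. A lacunary multiple of \(R\).}
The following count is in the style of Siegel's lemma. Geometrically, it produces sections on a hypersurface in the product of \(\PP^{1}\) and a weighted projective space; compare \cite{Ott15} for the unweighted case.

\begin{lemma}\label{lem:gap}
For some \(m\geq1\), there is a non-zero multiple of \(R\) in \(\CC[V][\xi,z]\) of the form
\[
z^{r+am}P-Q,
\]
where \(P\) and \(Q\) have weight \(m\) and degree less than \(r\) in \(z\).
\end{lemma}

\begin{proof}
Let \(s_{m}\) be the number of monomials of weight \(m\) in the \(N\) variables \(\xi_{j,i}\). Any \(N-1\) of the exponents determine the last one, so \(s_{m}\leq(m+1)^{N-1}\).

Let \(m=qw\) with \(q\geq1\). We look for a polynomial \(M\neq0\), of weight \(m-w\) and degree less than \(r+am\) in \(z\), such that the coefficients of \(z^{r},\dotsc,z^{r+am-1}\) in \(RM\) all vanish. As \(\deg_{z}(RM)<2r+am\), the product \(RM\) will then have the required form. This is a homogeneous linear system over the domain \(\CC[V]\), with \((r+am)\,s_{m-w}\) unknowns and \(am\,s_{m}\) equations. If it has only the trivial solution, then by \eqref{eq:ratio}
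\[
s_{qw}\geq\Big(1+\frac{r}{aqw}\Big)s_{(q-1)w}\geq\frac{q+N}{q}\,s_{(q-1)w}.
\]
If this happened for every \(q\geq1\), then starting from \(s_{0}=1\) we would get
\[
\binom{q+N}{N}\leq s_{qw}\leq(qw+1)^{N-1}\qquad\text{for all }q\geq1 .
\]
This is false for large \(q\), since the left side has degree \(N\) in \(q\).
\end{proof}

\noindent
\emph{Step 3. Conclusion.}
Take \(m,P,Q\) as in Lemma~\ref{lem:gap}, and let \(\ell:=r+am\). A non-zero multiple of \(R\) has degree at least \(r\) in \(z\). This shows first that \(P\neq0\), and then that \(R\) does not divide \(P\). Now substitute \(z=x_{1}\). By Lemma~\ref{lem:image}, we have \(x_{1}^{\ell}P=Q\) on \(\cJ\), and \(P\) is not identically zero on \(\cJ\). Finally \(\deg_{x}Q<r=\ell-(2n+1)m\). Proposition~\ref{prop:identity} is proved.\qed

\section{Annex. Slanted vector fields and hyperplane sections}\label{sec:annex}

\subsection{Slanted vector fields}\label{sec:fields}
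Proposition~\ref{prop:fields} is a variant of the constructions of Siu \cite{Siu04}, P\u{a}un \cite{Pau08}, Merker \cite{Mer09} and Darondeau \cite{Dar16}, and the first family below appears in \cite{Mer09}. For \(n=2\), weight-preserving fields of pole order \(3=2n-1\) are used in \cite{CHLX26}; see also \cite{HWX26}. We never need to move the base point \(x\), and truncating a Taylor expansion is enough to write down all the fields.

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
A vector field \(v\) with no component along \(x\) is given by a variation \(\dot F\in V\) of the equation and a variation \(\dot\gamma=\dot\xi_{1}t+\dotsb+\dot\xi_{n}t^{n}\) of the jet. It annihilates \(F_{0},\dotsc,F_{n}\) if and only if
\begin{equation}\label{eq:tangent}
\dot F(\gamma)+\sum_{i=1}^{n+1}\partial_{i}F(\gamma)\,\dot\gamma_{i}\equiv0\pmod{t^{n+1}} .
\end{equation}
Let \(I\) be the ideal generated by the \(y_{i}-x_{i}\). The substitution \(y=\gamma(t)\) maps \(I^{n+1}\) into \((t^{n+1})\).
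\medskip

\noindent
\emph{Step 1. Construction.}
The first family consists of the fields
\begin{equation}\label{eq:first}
\dot F=(y-x)^{\alpha}y^{\beta},\qquad\dot\gamma=0\qquad(|\alpha|=n+1,\ |\beta|\leq d-n-1).
\end{equation}

For the second family, let \(1\leq|\alpha|\leq n\) and \(|\beta|\leq d-1\). Choose a splitting \(\beta=\beta'+\beta''\) with \(|\beta'|\leq n-1\) and \(|\beta''|\leq d-n\). The Taylor polynomial of order \(n\) of \((y-x)^{\alpha}y^{\beta'}\) at \(y=x\) is a linear combination of terms \(x^{\mu}(y-x)^{\nu}\) with \(|\nu|\leq n\) and \(|\mu|+|\nu|\leq2n-1\). Its product \(G_{\alpha,\beta}\) with \(y^{\beta''}\) thus satisfies
\[
G_{\alpha,\beta}\equiv(y-x)^{\alpha}y^{\beta}\pmod{I^{n+1}},\qquad
\deg_{y}G_{\alpha,\beta}\leq d,\qquad\deg_{x}G_{\alpha,\beta}\leq2n-1 .
\]
For \(1\leq i\leq n+1\), write \(\partial_{i}F=\sum_{\beta}b_{i,\beta}(F)\,y^{\beta}\), and define \(v_{i,\alpha}\) by
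\[
\dot F=-\sum_{\beta}b_{i,\beta}(F)\,G_{\alpha,\beta},\qquad
\dot\gamma\equiv(\gamma-x)^{\alpha}e_{i}\pmod{t^{n+1}} .
\]
For this field, \(\dot F\equiv-(y-x)^{\alpha}\partial_{i}F\) modulo \(I^{n+1}\).

Let \(\mathcal{D}\) be the union of the two families. All its members satisfy \eqref{eq:tangent}, which gives (1). In each case \(\dot F\) is independent of \(\xi\) and has degree at most \(2n-1\) in \(x\); for \eqref{eq:first}, this uses \(n\geq2\). Also, \(\dot\xi_{j}\) is independent of \(x\) and has weight \(j\). This gives (2).
\medskip

\noindent
\emph{Step 2. Generation.}
Fix \(p=(F,x,\xi)\in\cJ\) with \(\xi_{1}\neq0\), and let \((\dot F,\dot\gamma)\) be tangent to \(\cJ_{x}\) at \(p\), so that \eqref{eq:tangent} holds. Now \(I\) is the maximal ideal of \(x\) in \(\CC[y]\). Let \(B:=\CC[y]/I^{n+1}\). The substitution \(\gamma^{*}:B\to\CC[t]/(t^{n+1})\) is onto because \(\xi_{1}\neq0\), so we can choose \(\theta_{i}\in B\) with \(\gamma^{*}\theta_{i}=\dot\gamma_{i}\). By \eqref{eq:tangent}, the element
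\[
h:=\dot F+\sum_{i}\theta_{i}\,\partial_{i}F\in B
\]
lies in the kernel of \(\gamma^{*}\). Since \(X_{F}\) is smooth, some \(\partial_{i}F\) is a unit of \(B\). After subtracting \(h/\partial_{i}F\) from the corresponding \(\theta_{i}\), we may assume that \(h=0\).

We have \(\theta_{i}(x)=\dot\gamma_{i}(0)=0\), so \(\theta_{i}=\sum_{1\leq|\alpha|\leq n}\theta_{i,\alpha}(y-x)^{\alpha}\) with \(\theta_{i,\alpha}\in\CC\). Subtracting \(\sum\theta_{i,\alpha}v_{i,\alpha}(p)\) from \((\dot F,\dot\gamma)\) leaves a vector \((G,0)\) with \(G\in V\cap I^{n+1}\). By Taylor's formula at \(x\), this vector is a linear combination of the vectors \eqref{eq:first}. This gives (3).
\end{proof}

\subsection{Hyperplane sections}\label{sec:RY}
The last proof is an affine version of the Grassmannian argument of \cite{RY22}.

\begin{proof}[Proof of Proposition~\ref{prop:RY}]
Let \(W_{n}\) be the space of polynomials of degree at most \(d\) in \(y_{1},\dotsc,y_{n+1}\) that vanish at the origin. Let \(S_{n}\subset W_{n}\) be the set of those \(F\) for which the origin lies on an entire curve in \(X_{F}\). The isomorphism \(\cX\to W_{n}\times\CC^{n+1}\), \((F,x)\mapsto(F(x+\cdot),x)\), maps \(\cE\) onto \(S_{n}\times\CC^{n+1}\). Hence \(c(n,d)\) is the codimension of \(\overline{S_{n}}\) in \(W_{n}\).

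Restriction to \(\{y_{n+2}=0\}\) is a linear surjection \(\rho:W_{n+1}\to W_{n}\). An entire curve in a hyperplane section of \(X_{F}\) is an entire curve in \(X_{F}\), so \(\rho^{-1}(S_{n})\subset S_{n+1}\). Taking closures, \(\rho^{-1}(\overline{S_{n}})\subset\overline{S_{n+1}}\). Let \(C\) be the preimage under \(\rho\) of an irreducible component of \(\overline{S_{n}}\) of maximal dimension. It is irreducible, of codimension \(c(n,d)\).

Suppose that \(c(n,d)\leq c(n+1,d)\). Then \(C\) is an irreducible component of \(\overline{S_{n+1}}\). The connected group \(\mathrm{GL}_{n+2}(\CC)\) preserves \(\overline{S_{n+1}}\), so it preserves \(C\). By construction, \(C\) is stable under adding any element of \(W_{n+1}\) divisible by \(y_{n+2}\). Permuting the coordinates, it is stable under adding any element divisible by some \(y_{i}\). These elements span \(W_{n+1}\). So \(C=W_{n+1}\) and \(c(n+1,d)=0\), contrary to the hypothesis.
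\end{proof}

\begin{thebibliography}{CHLX26}

\bibitem[BK24]{BK24} G. B\'erczi and F. Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. \textbf{235} (2024).

\bibitem[Blo26]{Blo26} A. Bloch, \emph{Sur les syst\`emes de fonctions uniformes satisfaisant \`a l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la dimension}, J. Math. Pures Appl. \textbf{5} (1926).

\bibitem[Bro17]{Bro17} D. Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017).

\bibitem[Cad24]{Cad24} B. Cadorel, \emph{Hyperbolicity of generic hypersurfaces of polynomial degree via Green-Griffiths jet differentials}, arXiv:2406.19003.

\bibitem[CHLX26]{CHLX26} T. Cui, L. Hou, J. Liu and S.-Y. Xie, \emph{A symmetry method for key vanishing lemmas and the \(2\)-jet Riemann--Roch thresholds}, arXiv:2606.19155.

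\bibitem[Dar16]{Dar16} L. Darondeau, \emph{Slanted vector fields for jet spaces}, Math. Z. \textbf{282} (2016).

\bibitem[Dem97]{Dem97} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Amer. Math. Soc., 1997.

\bibitem[Dem12]{Dem12} J.-P. Demailly, \emph{Hyperbolic algebraic varieties and holomorphic differential equations}, Acta Math. Vietnam. \textbf{37} (2012).

\bibitem[DMR10]{DMR10} S. Diverio, J. Merker and E. Rousseau, \emph{Effective algebraic degeneracy}, Invent. Math. \textbf{180} (2010).

\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GG80]{GG80} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980.

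\bibitem[GHX26]{GHX26} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem[HWX26]{HWX26} L. Hou, P. Wang and S.-Y. Xie, \emph{Invariant two-jets and effective hyperbolicity for complements of two plane curves}, arXiv:2608.22714.

\bibitem[Jou91]{Jou91} J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991).

\bibitem[Kob70]{Kob70} S. Kobayashi, \emph{Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, 1970.

\bibitem[Lan86]{Lan86} S. Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986).

\bibitem[Mer09]{Mer09} J. Merker, \emph{Low pole order frames on vertical jets of the universal hypersurface}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[Ott15]{Ott15} J. C. Ottem, \emph{Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. \textbf{280} (2015).

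\bibitem[P\u{a}u08]{Pau08} M. P\u{a}un, \emph{Vector fields on the total space of hypersurfaces in the projective space and hyperbolicity}, Math. Ann. \textbf{340} (2008).

\bibitem[RY22]{RY22} E. Riedl and D. Yang, \emph{Applications of a Grassmannian technique to hyperbolicity, Chow equivalency, and Seshadri constants}, J. Algebraic Geom. \textbf{31} (2022); arXiv:1806.02364.

\bibitem[Siu02]{Siu02} Y.-T. Siu, \emph{Some recent transcendental techniques in algebraic and complex geometry}, Proceedings of the ICM (Beijing, 2002); arXiv:math/0212402.

\bibitem[Siu04]{Siu04} Y.-T. Siu, \emph{Hyperbolicity in complex geometry}, The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Siu15]{Siu15} Y.-T. Siu, \emph{Hyperbolicity of generic high-degree hypersurfaces in complex projective space}, Invent. Math. \textbf{202} (2015).

\bibitem[SY97]{SY97} Y.-T. Siu and S.-K. Yeung, \emph{Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees}, Amer. J. Math. \textbf{119} (1997).

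\end{thebibliography}

\end{document}
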